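\documentclass[a4paper]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\val}{\mathit{Val}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\Fset}{\mathbb{F}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\EXPTIME}{\mathsf{EXPTIME}}
\newcommand{\start}{\mathit{start}}
\newcommand{\fin}{\mathit{end}}
\newcommand{\retry}{\mathit{retry}}
\newcommand{\Test}{\mathit{Test}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{The Value of Energy Markov Decision Processes:\\
Undecidability and the Complexity of Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In an energy Markov decision process (EMDP), a controller maximizes the
expected mean payoff while keeping a counter non-negative. We prove that
comparing the optimal value with a rational number is undecidable, and so is
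the existence of an optimal strategy. We also prove that the gap version of
the comparison is $\EXPTIME$-complete. The same constructions show that the
quantitative termination problem for one-counter MDPs is undecidable, and that
cost-bounded reachability in MDPs with a single budget is $\EXPTIME$-complete.
\end{abstract}

\section{Introduction}

A device running on a battery should perform well in the long run and must
never run out of power. \emph{Energy Markov decision processes (EMDPs)} model
this task by a finite MDP whose transitions yield rewards and update an integer
counter. A strategy is \emph{safe} if it never lets the counter become
negative. The \emph{value} $\val(s(n))$ of a state $s$ with counter value $n$
is the supremum of the expected mean payoffs of safe strategies.

Br\'azdil, Ku\v{c}era, and Novotn\'y~\cite{BKN} proved two theorems about this
model. If an EMDP is both \emph{strongly connected} and \emph{pumpable}, then
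its value is computable and optimal strategies exist. In a general EMDP,
optimal strategies need not exist, the value can be approximated, and the
associated \emph{gap threshold problem} is $\PSPACE$-hard and in $\EXPTIME$.
This problem asks to distinguish $\val(s(n))\geq x$ from
$\val(s(n))\leq x-\varepsilon$, where all numbers are given in binary.
\medskip

\noindent\textbf{Our Contribution.}
We strengthen the theorem on general EMDPs \cite[Theorem~2]{BKN} by answering
three questions that it leaves open.
\smallskip

\noindent\textbf{[Q1]}. \emph{Can the value be compared exactly with a given
rational number?}

\noindent\textbf{[Q2]}. \emph{Can we recognize the configurations that have an
optimal strategy?}

\noindent\textbf{[Q3]}. \emph{What is the precise complexity of the gap
threshold problem?}
\smallskip

\noindent\textbf{[A1]}. No. The comparison is undecidable even for a fixed
transition graph with counter updates in $\{-1,0,1\}$ and rewards in $\{0,1\}$.
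This holds for pumpable EMDPs, and it holds for strongly connected EMDPs. So
neither hypothesis of the computability result of~\cite{BKN} can be dropped.

\noindent\textbf{[A2]}. No. This is undecidable, even for pumpable EMDPs.

\noindent\textbf{[A3]}. The problem is $\EXPTIME$-complete, even if the counter
never increases. In particular, it has no polynomial-time algorithm.
\smallskip

Each of the two underlying reductions has to overcome one main obstacle.

\emph{\bfseries For undecidability}, we store the $n$-th configuration of a
machine in the differences between the values of states at counter level $n$.
The values also contain a common offset, which changes whenever the controller
takes a maximum. The offset thus depends on the entire computation, and there
is no evident rational number with which to compare the result. We solve this
by simulating a \emph{queue} machine in such a way that the changes of the
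offset, after a linear correction, form a telescoping series
$\sum_n \alpha^{2n}(y_n^2-\alpha^2y_{n+1}^2)=y_0^2$. Here $y_n$ encodes the
queue after $n$ steps. The sum is known in advance, whatever the machine does.

\emph{\bfseries For $\EXPTIME$-hardness}, the natural idea is to replace the
opponent in an exponentially long game by coin tosses. This guarantees only a
doubly exponentially small gap, which cannot be written in the input. We
instead keep the memory of an interactive proof verifier in the counter, let
the controller announce its bits, and audit the announcements with a small
probability. The gap is then singly exponential.
\medskip

\noindent\textbf{Related Work.}
Decidability of the threshold problem for termination probabilities in
one-counter MDPs was left open in~\cite{BBEKW,BBEK}, and~\cite{BBEK} gives an
approximation algorithm. The closest predecessor of \textbf{[A1]} is due to
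Piribauer and Baier~\cite{PB}. They reduce the Positivity problem for linear
recurrences, whose decidability is unknown, to this and several related
problems. We borrow from them the encoding of data by differences of values and
the random choice of the initial counter level. Balaji et al.~\cite{BKNPS}
simulate programs by value iteration, using an offset technique of~\cite{AKM},
and prove that finding an optimal first action for a binary horizon is
$\EXPTIME$-complete. Their reduction compares two values with each other,
rather than one value with a given number. Encoding words by points of a Cantor
set is familiar from neural networks~\cite{SS}. Our telescoping series was
suggested by the classical identity
$\sum_{n\geq0}4^{-n}\mathrm{dist}(2^ny,\mathbb{Z})=2y(1-y)$ on $[0,1]$
(see~\cite{HY}). Other recent work concerns almost-sure energy and mean-payoff
objectives~\cite{DM} and the periodicity of optimal strategies in solvency
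games~\cite{GLMOW}.

The closest predecessor of \textbf{[A3]} is due to Haase and Kiefer~\cite{HK}.
Their \emph{cost problem} is $\EXPTIME$-complete for Boolean combinations of
cost constraints, while for a single budget they prove $\PSPACE$-hardness. We
use their device of rewarding expenditure by lotteries. The interactive proofs
that we need are due to Fortnow and Lund~\cite{FL}, and storing a tape in a
decreasing counter goes back to countdown games~\cite{JSL}.

\section{Preliminaries}

We write $[\psi]$ for $1$ if the condition $\psi$ holds and for $0$ otherwise.
The \emph{norm} $\norm{\ell}$ of a linear form $\ell$ is the sum of the
absolute values of its coefficients.

\begin{definition}[EMDP]
An \emph{EMDP} is a finite directed graph whose vertices (\emph{states}) are
either \emph{controllable} or \emph{stochastic}. Every state has an outgoing
edge (\emph{transition}), and every transition has an integer \emph{update} and
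a rational \emph{reward}. Each stochastic state carries a positive rational
probability distribution on its outgoing transitions.
\end{definition}

A \emph{configuration} $s(n)$ consists of a state and a counter value. Taking a
transition adds its update to the counter. A \emph{strategy} chooses the
transitions in controllable states, and may use the history and randomization.
It is \emph{safe} in $s(n)$ if the counter is non-negative throughout every run
from $s(n)$ that is compatible with it. A configuration is safe if it has a
safe strategy. The \emph{mean payoff} of a run with rewards $r_1,r_2,\ldots$ is
$\liminf_k (r_1+\cdots+r_k)/k$, and $\val(s(n))$ is the supremum of its
expectation over the strategies safe in $s(n)$. A safe strategy attaining the
supremum is \emph{optimal}. An EMDP is \emph{pumpable} if every safe
configuration has a safe strategy under which the counter is almost surely
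unbounded.

In our constructions, unspecified updates and rewards are $0$, and transitions
of probability $0$ are omitted. We allow parallel transitions. They will always
have reward $0$, and subdividing them changes none of the values below.

Our upper bounds are taken from \cite[Lemma~2 and Theorem~2]{BKN}: safety of a
configuration is decidable, the value of a safe configuration can be computed
up to any given rational error $\varepsilon>0$, and the gap threshold problem
is solvable in exponential time. Our lower bounds do not depend on these facts.

\section{The Results}

\begin{theorem}\label{thm:exact}
The following holds for the exact analysis of EMDPs.
\begin{enumerate}
\item Given an EMDP, a state $s$, and a rational $x$, deciding
$\val(s(0))\bowtie x$ is $\Sigma^0_1$-complete for
${\bowtie}\in\{<,>\}$ and $\Pi^0_1$-complete for
${\bowtie}\in\{\leq,=,\geq\}$.
\item Each of these lower bounds holds for a family of pumpable EMDPs that
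differ only in their transition probabilities, have updates in $\{-1,0,1\}$ and
rewards in $\{0,1\}$, and in which all configurations with a non-negative
counter are safe. The same is true with ``strongly connected'' in place of
``pumpable''.
\item It is undecidable whether a given configuration of a given pumpable EMDP
has an optimal strategy.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:gap}
The gap threshold problem is $\EXPTIME$-complete. It is $\EXPTIME$-hard even
for EMDPs with rewards in $\{0,1\}$ and no positive updates.
\end{theorem}

The proofs also settle two problems about neighbouring models. A
\emph{one-counter MDP} is an EMDP without rewards and with updates in
$\{-1,0,1\}$. All strategies are admissible, and a run \emph{terminates} if the
counter becomes negative.

\begin{corollary}\label{cor:oc}
For each ${\bowtie}\in\{<,\leq,=,\geq,>\}$, it is undecidable whether the
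maximal termination probability of a given one-counter MDP from $s(0)$ is
$\bowtie x$ for a given rational $x$. The same holds for the minimal
termination probability.
\end{corollary}

\begin{corollary}\label{cor:cost}
The following problem is $\EXPTIME$-complete. Given an MDP with non-negative
integer costs, a target that every strategy reaches almost surely, and numbers
$B$ and $x$, is there a strategy that reaches the target at total cost at most
$B$ with probability at least $x$?
\end{corollary}

Both reductions use an auxiliary model without a safety requirement. A
\emph{process} $\calG$ is an EMDP without rewards that has two additional
\emph{terminal} states $\top$ and $\bot$ with no outgoing transitions. A play
stops when the counter becomes negative (a \emph{crash}) or a terminal state is
entered. If both happen in the same step, it counts as a crash. For
$c\in\{0,1\}$, the payoff is $c$ after a crash, $1$ in $\top$, and $0$ in all
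other cases. Let $P_c(s(n))$ be the supremum of the expected payoff over all
strategies.

We turn $\calG$ into an EMDP $\calE[\calG]$ as follows. Each transition $e$ with
a negative update is split in two by a fresh controllable \emph{guard} state.
The second half carries the update of $e$, and the guard has one more
transition, which \emph{gives up} by moving to $\bot$. The states $\top$ and
$\bot$ become controllable and get self-loops. The loop on $\top$ has
reward~$1$. The EMDP $\calE^+[\calG]$ is the same, except that these two loops
have update $+1$.

\begin{lemma}\label{lem:embed}
In $\calE[\calG]$ and in $\calE^+[\calG]$, all configurations with a
non-negative counter are safe, and $\val(s(n))=P_0(s(n))$ for all states $s$ of
$\calG$ and all $n\geq0$. One of these suprema is attained iff the other is. If
from every configuration of $\calG$ some strategy stops almost surely, then
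$\calE^+[\calG]$ is pumpable.
\end{lemma}
\begin{proof}
The mean payoff is $1$ on runs that visit $\top$ and $0$ on all others. A
strategy in $\calG$ yields a safe strategy with the same expected payoff: give
up exactly when the guarded transition would crash. Conversely, a safe strategy
can be imitated in $\calG$, with arbitrary play from the moment it gives up,
and this does not lower the payoff. Finally, a strategy that stops almost
surely yields a safe strategy that almost surely reaches one of the two loops.
\qed
\end{proof}

\subsection{Exact Values}\label{sec:exact}

A \emph{queue machine} has a finite set $Q$ of states, a set $Q_h\subseteq Q$
of marked states, and a function
$\Delta\colon Q\times\{0,1\}\to Q\times(\{0,1\}\cup\{0,1\}^2)$. Its
configurations are pairs $(q,w)$, where $w$ is a non-empty binary word. If
$\Delta(q,b)=(q',u)$, then the \emph{rule} $\tau=(q,b)$ leads from $(q,bw')$ to
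$(q',w'u)$. So the queue never shrinks, and every configuration starts a unique
infinite run. The configuration is \emph{accepted} if this run visits $Q_h$.
The next fact is standard; a proof is in Appendix~\ref{app:queue}.

\begin{lemma}\label{lem:queue}
There is a queue machine whose set of accepted configurations is
$\Sigma^0_1$-complete.
\end{lemma}

Fix this machine, a sign $\eta\in\{-1,1\}$, and $c\in\{0,1\}$. Let
$(q_n,w_n)_{n\geq0}$ be the run from a given configuration $(q_0,w_0)$, let
$b_n$ be the first bit of $w_n$, and let $\tau_n=(q_n,b_n)$.

\paragraph{Encoding the run.}
Put $\alpha=1/2000$. For a non-empty word $w=a_0\cdots a_{l-1}$, let
\[
y(w)=\sum_{i<l}a_i\alpha^i,\qquad t(w)=\alpha^{l-1}.
\]
With $y_n=y(w_n)$ and $t_n=t(w_n)$, we represent $(q_n,w_n)$ by the vector
\[
z_n=\bigl(1,\ y_n,\ t_n,\ t_n^2,\ t_ny_n,\ ([p=q_n])_{p\in Q}\bigr).
\]
The coordinate forms are denoted by $X_1,X_y,X_t,X_{tt},X_{ty}$, and $X_p$ for
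$p\in Q$. Consider a rule $\tau=(q,b)$ with $\Delta(\tau)=(q',u)$, and put
$v=y(u)$ and $\theta=\alpha^{|u|-1}$. Let $A_\tau$ be the linear map with rows
\begin{align*}
X_1'&=X_1, & X_t'&=\theta X_t, & X_y'&=(X_y-bX_1)/\alpha+vX_t,\\
X_p'&=[p=q']X_1, & X_{tt}'&=\theta^2X_{tt}, &
X_{ty}'&=\theta\bigl((X_{ty}-bX_t)/\alpha+vX_{tt}\bigr),
\end{align*}
and define the \emph{correction}
\[
g_\tau=-2\alpha v(X_{ty}-bX_t)-\alpha^2v^2X_{tt}+\eta\alpha[q\in Q_h]X_1 .
\]
Since $0\leq v\leq2$ and $\theta\leq1$, each row of $A_\tau$ has norm at most
$2/\alpha+2\leq3/\alpha$, and
$\norm{g_\tau}\leq 9\alpha+4\alpha^2\leq10\alpha$.

\begin{lemma}\label{lem:encode}
For all $n\geq0$, the entries of $z_n$ lie in $[0,2]$, we have
$0\leq y_n-b_n\leq1/3$ and $z_{n+1}=A_{\tau_n}z_n$, and
\begin{equation}\label{eq:telescope}
b_n(2y_n-1)+g_{\tau_n}(z_n)=y_n^2-\alpha^2y_{n+1}^2+\eta\alpha[q_n\in Q_h].
\end{equation}
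\end{lemma}
\begin{proof}
The bounds follow from $0\leq y_n-b_n\leq\alpha/(1-\alpha)$ and $0<t_n\leq1$.
Let $v$ and $\theta$ belong to $\tau_n$. Removing the first bit and appending
$u$ gives $y_{n+1}=(y_n-b_n)/\alpha+vt_n$ and $t_{n+1}=\theta t_n$. Hence
$z_{n+1}=A_{\tau_n}z_n$. Moreover,
\[
\alpha^2y_{n+1}^2=(y_n-b_n)^2+2\alpha vt_n(y_n-b_n)+\alpha^2v^2t_n^2 ,
\]
and $y_n^2-(y_n-b_n)^2=b_n(2y_n-1)$ because $b_n^2=b_n$. This
gives~\eqref{eq:telescope}.
\qed
\end{proof}

\paragraph{The process.}
Let $\Phi$ consist of the zero form, the coordinate forms, and their negatives.
We use the following families $f=(f_\tau)_\tau$ of linear forms, indexed by
rules:
\[
f^\varphi_\tau=4\alpha^2\,\varphi\circ A_\tau\quad(\varphi\in\Phi),
\qquad\qquad f^{\mathrm{out}}_\tau=g_\tau/6 .
\]
All these forms have norm at most $12\alpha<1/100$. Let $\dagger$ denote $\top$
if $c=0$ and $\bot$ if $c=1$, so that reaching $\dagger$ without a crash pays
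$1-c$. The process $\calG$ has the following non-terminal states.
\begin{itemize}
\item A stochastic \emph{register} $R_\varphi$ for each $\varphi\in\Phi$. Put
$a_\varphi=\frac12+\frac{2c-1}{8}\varphi(z_0)\in[\frac14,\frac34]$. The
register moves to $C[f^\varphi]$ with probability $1/2$ and update $-1$, to
$\dagger$ with probability $a_\varphi/2$ and update $-1$, and to $\dagger$ with
probability $(1-a_\varphi)/2$ and update~$0$.
\item A stochastic state $L[\ell]$ for each of the forms
$\ell=\sum_i\ell_iX_i$ used in the next two items. All of them have norm at
most $1$. The state moves to $R_{\mathrm{sgn}(\ell_i)X_i}$ with probability
$|\ell_i|$ and to $R_0$ with probability $1-\norm{\ell}$.
\item Controllable states $H_0$ and $H_1$. In $H_j$, the controller chooses
between $R_0$ and $L\bigl[\frac12(X_y-\frac{2-j}{3}X_1)\bigr]$.
\item A stochastic state $M[f,\tau]$ for each family $f$ and each rule
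$\tau=(q,b)$. It moves with probability $1/2$ each to $H_b$ and to
$L\bigl[2f_\tau-\frac1{12}((1+b)X_1-X_q)\bigr]$.
\item A controllable state $C[f]$ for each family $f$. Here the controller
chooses a rule $\tau$ and moves to $M[f,\tau]$.
\item A stochastic state $\start$. With probability $1/2$ it takes a self-loop
with update $+1$, and with probability $1/2$ it moves to
$C[f^{\mathrm{out}}]$.
\end{itemize}
Only the numbers $a_\varphi$ depend on $(q_0,w_0)$. The state $\start$ is never
re-entered, and every cycle other than its loop decreases the counter. So from
each configuration outside $\start$, the length of plays is bounded. The values
of these configurations, and a strategy attaining them, are therefore given by
backward induction. The same strategy attains $P_c(\start(0))$.

Define a scale $\lambda_n$ and offsets $\beta_n,\beta_n'$ by
\[
\lambda_n=\frac{(2\alpha^2)^n}{16},\quad
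\beta_0=\frac{1+2c}{4},\quad
\beta_n'=\beta_n+\frac{\lambda_nb_n(2y_n-1)}{8},\quad
\beta_{n+1}=\frac{\beta_n'+1-c}{2}.
\]

\begin{lemma}\label{lem:simulate}
For all $n\geq0$, all $\varphi\in\Phi$, and each of the families $f$,
\begin{align}
P_c(R_\varphi(n))&=\beta_n+\lambda_n\varphi(z_n),\label{eq:R}\\
P_c(C[f](n))&=\beta_n'+\lambda_nf_{\tau_n}(z_n).\label{eq:C}
\end{align}
\end{lemma}
\begin{proof}
At level $0$, both decrementing transitions of $R_\varphi$ crash. So its value
is $(1-a_\varphi)/2$ if $c=0$ and $(1+a_\varphi)/2$ if $c=1$. In both cases
this equals $\beta_0+\varphi(z_0)/16$.

Assume \eqref{eq:R} for some $n$. Then
$P_c(L[\ell](n))=\beta_n+\lambda_n\ell(z_n)$. We have $y_n\leq1/3$ if $b_n=0$,
and $y_n\geq1$ if $b_n=1$. Therefore
\[
P_c(H_j(n))=\beta_n+\frac{\lambda_n}{2}\max\Bigl\{0,\,y_n-\frac{2-j}3\Bigr\}
=\beta_n+\lambda_nb_n\Bigl(\frac{2y_n-1}{4}+\frac{2j-1}{12}\Bigr).
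\]
Let $\tau=(q,b)$. Averaging over the two successors of $M[f,\tau]$ and using
$b-(2b-1)b_n=[b\neq b_n]$, we obtain
\[
P_c(M[f,\tau](n))=\beta_n'+\lambda_n
\Bigl(f_\tau(z_n)-\frac{[q\neq q_n]+[b\neq b_n]}{24}\Bigr).
\]
Every rule satisfies $|f_\tau(z_n)|\leq1/50$, and $1/24>2/50$. Hence the
maximum over $\tau$ is attained at $\tau_n$, which proves \eqref{eq:C} for~$n$.
Finally,
\[
P_c(R_\varphi(n+1))
=\frac{\beta_n'+4\alpha^2\lambda_n\varphi(A_{\tau_n}z_n)}{2}+\frac{1-c}{2}
=\beta_{n+1}+\lambda_{n+1}\varphi(z_{n+1}),
\]
which is \eqref{eq:R} for $n+1$.
\qed
\end{proof}

The offsets depend on the whole computation. In the value of $\start(0)$, this
dependence cancels.

\begin{proposition}\label{prop:value}
Let $x=\frac12+\frac{y_0^2}{192}$. Then
\[
P_c(\start(0))=x+\frac{\eta}{192}\sum_{n\,:\,q_n\in Q_h}\alpha^{2n+1}.
\]
\end{proposition}
\begin{proof}
The play leaves $\start$ at level $n$ with probability $2^{-n-1}$. Put
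$S=\sum_n2^{-n-1}\beta_n'$. This series converges absolutely, since
$\beta_n=P_c(R_0(n))\in[0,1]$ and $0\leq\beta_n'-\beta_n\leq1$.
By~\eqref{eq:C},
\[
P_c(\start(0))=S+\frac16\sum_n2^{-n-1}\lambda_n\,g_{\tau_n}(z_n).
\]
The recurrence for $\beta_{n+1}$ gives
\[
\sum_n2^{-n-1}\beta_n=\frac{\beta_0}2+\frac S4+\frac{1-c}4=\frac38+\frac S4 .
\]
The left-hand side also equals
$S-\frac18\sum_n2^{-n-1}\lambda_nb_n(2y_n-1)$. Solving for $S$ yields
\[
S=\frac12+\frac16\sum_n2^{-n-1}\lambda_n\,b_n(2y_n-1).
\]
As $2^{-n-1}\lambda_n=\alpha^{2n}/32$, identity~\eqref{eq:telescope} now gives
\[
P_c(\start(0))=\frac12+\frac1{192}\sum_n\alpha^{2n}
\bigl(y_n^2-\alpha^2y_{n+1}^2+\eta\alpha[q_n\in Q_h]\bigr).
\]
The $y_n$ are bounded, so the quadratic terms telescope to $y_0^2$.
\qed
\end{proof}

\paragraph{The pumpable case.}
The number $x$ is rational and computable from $w_0$. If $(q_0,w_0)$ is not
accepted, then $P_c(\start(0))=x$. If it is accepted, then $P_c(\start(0))$ is
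greater than $x$ for $\eta=1$ and smaller than $x$ for $\eta=-1$. Take $c=0$
and apply Lemma~\ref{lem:embed} to $\calE^+[\calG]$. This proves all five lower
bounds of Theorem~\ref{thm:exact}(1), for pumpable EMDPs of the form required
in~(2). For the upper bounds, an unsafe configuration has value $-\infty$ and
can be recognized. For a safe one, a strict inequality holds iff a sufficiently
precise approximation certifies it. So $<$ and $>$ are in $\Sigma^0_1$, and
$\leq$, $\geq$, and $=$ are in $\Pi^0_1$.

Corollary~\ref{cor:oc} follows as well. Add self-loops to the terminal states
of $\calG$ to obtain a one-counter MDP. Under every strategy, almost every play
crashes or reaches $\dagger$. So for $c=1$ the maximal termination probability
is $P_1(\start(0))$, and for $c=0$ the minimal one is $1-P_0(\start(0))$.

\paragraph{The strongly connected case.}
We must add a way out of $\bot$ without making it profitable to give up. Let
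$c=0$ and $\gamma=2/3$. Obtain $\calG'$ from $\calG$ by two changes. In each
register, multiply the probabilities of the two decrementing transitions by
$\gamma$, and add the freed probability to the third transition. In $\start$,
give probability $3/4$ to the loop and $1/4$ to the exit.

Let $D$ and $D'$ denote $1-P_0$ in $\calG$ and in $\calG'$, respectively, with
value $1$ at level $-1$. For $s\notin\{\start,\bot\}$ and $n\geq-1$ we have
\begin{equation}\label{eq:tilt}
D'(s(n))=\gamma^{n+1}D(s(n))\leq\gamma^{n+1}.
\end{equation}
This follows by backward induction. In a register, only the decrementing
transitions contribute, and they have gained a factor $\gamma$. The states $L$,
$H$, $M$, and $C$ take averages or minima within one level, which commute with
scaling. Consequently,
\begin{equation}\label{eq:third}
D'(\start(0))=\sum_n\tfrac14\bigl(\tfrac34\bigr)^n\gamma^{n+1}
D(C[f^{\mathrm{out}}](n))=\tfrac13D(\start(0)).
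\end{equation}

Extend $\calE[\calG']$ by a transition from $\top$ to $\start$, and by a
transition with update $-1$ from $\bot$ to a new stochastic state $\retry$. This
state moves to $\bot$ with probability $\gamma$ and to $\top$ otherwise. Delete
the states that are unreachable from $\start$. Every state has a path to
$\top$, so the resulting EMDP is strongly connected. All configurations with a
non-negative counter are still safe.

We claim that $\val(\start(0))=1-D'(\start(0))$ in this EMDP.
Lemma~\ref{lem:embed} gives ``$\geq$''. For the converse, define a function $W$
on configurations with $n\geq0$. Put $W(\bot(n))=\gamma^n$ and
$W(\retry(n))=\gamma^{n+1}$. If $h$ is the guard of a transition to $s$, put
$W(h(n))=D'(s(n-1))$. On all other states, put $W=D'$. By~\eqref{eq:tilt},
$W(h(n))\leq W(\bot(n))$. Together with the Bellman equations for $D'$, this
shows that under every safe strategy, $W$ is a submartingale up to the first
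visit to $\top$. It takes values in $[0,1]$ and vanishes in $\top$. So the
probability of never visiting $\top$ is at least $W(\start(0))$. Such runs have
mean payoff $0$, and all others have mean payoff at most $1$. This proves the
claim.

By~\eqref{eq:third}, the value compares with $(2+x)/3$ exactly as
$P_0(\start(0))$ in $\calG$ compares with $x$. This completes the proof of
Theorem~\ref{thm:exact}(2).

\paragraph{Existence of optimal strategies.}
Take $\calG$ with $c=0$ and $\eta=-1$, and add a gadget modelled on
\cite[Fig.~2]{BKN}. A controllable state $s_1$ has a self-loop with update $+1$
and a transition to a stochastic state $s_2$. The state $s_2$ takes a self-loop
with update $-1$ or moves to $\top$, each with probability $1/2$. Leaving $s_1$
at level $n$ yields $1-2^{-n-1}$, and staying forever yields $0$. Thus
$P_0(s_1(0))=1$, and no strategy attains it.

In a new initial state, let the controller choose between $\start$ and a
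stochastic state that moves to $s_1$ with probability $x$ and to $\bot$
otherwise. With initial counter $0$, the second option has value $x$, which is
not attained. The first option has a value at most $x$, which is attained. So
an optimal strategy exists iff $P_0(\start(0))=x$, that is, iff $(q_0,w_0)$ is
not accepted. Lemma~\ref{lem:embed} now gives Theorem~\ref{thm:exact}(3).

\subsection{Approximate Values}\label{sec:gap}

A \emph{tape game} has a tape of $K\geq1$ bits, indexed from $0$ and initially
zero, and a finite set of control states with an initial state $u_0$. Each
control state $u$ is of one of the following kinds.
\begin{itemize}
\item In a \emph{choice} state, the prover selects one of two successors.
\item In a \emph{coin} state, a fair coin selects one of two successors.
\item In an \emph{access} state, the bit $b$ in a cell $j(u)$ is read and
replaced by $\mathit{wr}(u,b)$, and the control moves to $\mathit{next}(u,b)$.
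\item In an \emph{accepting} or \emph{rejecting} state, the game ends.
\end{itemize}
The prover sees the whole history. The game comes with a power of two $T$ such
that every play ends within $T$ steps. The control states are listed
explicitly, $K$ is written in unary, and $T$ in binary.

The next lemma is a form of the theorem of Fortnow and Lund~\cite{FL} that
$\EXPTIME$ has public-coin verifiers working in polynomial space and
exponential time. Appendix~\ref{app:tape} gives a direct proof of this form.

\begin{lemma}\label{lem:tape}
For every language in $\EXPTIME$, one can map inputs to tape games in
polynomial time so that the following holds. For a positive input, the prover
can ensure acceptance on all plays. For a negative input, every prover achieves
acceptance with probability at most $1/2$.
\end{lemma}

\paragraph{Storing the tape in the counter.}
Fix such a game, and put
\[
N_0=T2^K,\qquad J=K+1+\log_2T,\qquad \delta=\frac1{2T},\qquad \rho=\frac1{8T}.
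\]
We construct a process $\calD$ with initial configuration $u_0(N_0)$ and a
special state $\fin$, whose only transition leads to $\bot$. A play
\emph{succeeds} if it visits $\fin(0)$, and \emph{fails} otherwise.

The gadget $\Test$ is a chain of $J$ controllable states followed by $\fin$.
For $0\leq i<J$, its $i$-th state has two transitions to the next state, with
updates $0$ and $-2^i$. The gadget $\Test(j,b)$ is a copy in which the $j$-th
state keeps only the transition with update $-b2^j$. Suppose that a gadget is
entered with a counter value $N\in[0,2^J)$. Then the controller can always
succeed in $\Test$, and can succeed in $\Test(j,b)$ iff the $j$-th bit of $N$
is $b$.

The process $\calD$ consists of these gadgets and the control states of the
game. Accepting states lead to $\Test$, and rejecting states lead to $\bot$.
Choice states are controllable, coin states are stochastic, and their
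transitions have update $-2^K$. An access state $u$ is controllable. There the
controller \emph{announces} a bit $b$ by moving to a stochastic state $(u,b)$.
With probability $\delta$, this state starts an \emph{audit} by entering
$\Test(j(u),b)$. Otherwise it moves to $\mathit{next}(u,b)$ with the negative
update
\[
(\mathit{wr}(u,b)-b)\,2^{j(u)}-2^K .
\]

\begin{proposition}\label{prop:countdown}
For a positive input, some strategy in $\calD$ succeeds on all plays. For a
negative input, every strategy fails with probability at least $\rho$.
\end{proposition}
\begin{proof}
Suppose that $k\leq T$ steps of the game have been simulated and all
announcements were true. If the tape holds $a_0,\ldots,a_{K-1}$, then the
counter equals $(T-k)2^K+\sum_ja_j2^j$, which lies in $[0,2^J)$. For a positive
input, the controller follows the winning prover and announces the true bits.
Every play then enters a gadget in which the controller can succeed.

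For a negative input, fix any strategy. Run it with the audits switched off
until it accepts, rejects, or makes its first false announcement. This
experiment defines a prover, who continues arbitrarily after a false
announcement. Hence, with probability at least $1/2$, the experiment ends with
a rejection or a false announcement.

Consider the finite paths on which this happens. None is a prefix of another,
and each passes at most $T$ opportunities for an audit. So their total
probability in $\calD$ is at least $\frac12(1-\delta)^T\geq\frac14$. After a
rejection, the play fails. After the first false announcement, an audit starts
with probability $\delta$, and then the play fails. The probability of failure
is thus at least $\delta/4=\rho$.
\qed
\end{proof}

\paragraph{Rewarding exact expenditure.}
In an EMDP, surplus energy never hurts, so success cannot be tested directly.
Following~\cite{HK}, we pay for spent energy by a small chance of winning. Put
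$n_0=2N_0+1$ and $Z=n_0^2/\rho$. Obtain a process $\hat\calD$ from $\calD$ in
two steps. First, double all updates, and give update $-1$ to the transition
leaving $\fin$. Second, redirect each transition with update $-d<0$ to a fresh
stochastic \emph{lottery} state. This state moves to $\top$ with probability
$d/Z$, and otherwise to the original target. Note that $d\leq4N_0<Z$.

\begin{proposition}\label{prop:gap}
Let $x=(n_0-\rho/2)/Z$ and $\varepsilon=\rho/(2Z)$. In $\hat\calD$, we have
$P_0(u_0(n_0))\geq x$ for a positive input, and
$P_0(u_0(n_0))\leq x-\varepsilon$ for a negative input.
\end{proposition}
\begin{proof}
As long as a play of $\hat\calD$ continues, all lotteries have been lost. So
the two processes have the same strategies, and we may generate a play of
$\calD$ first and draw the lotteries afterwards. Up to the state $\fin$, a
counter value $N$ in $\calD$ corresponds to $2N+1$ in $\hat\calD$, so the
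crashes also correspond.

For a play of $\calD$, let $d_1,\ldots,d_k$ be the corresponding decrements in
$\hat\calD$, omitting a final one that crashes. Their sum $Y$ is an integer,
and $Y\leq n_0$. Since $n_0$ is odd and only the transition leaving $\fin$ has
an odd update, we have $Y=n_0$ iff the play succeeds. Given the play, the
probability of payoff $1$ is $1-\prod_i(1-d_i/Z)$. By the Bonferroni
inequalities,
\[
\frac YZ-\frac{Y^2}{2Z^2}\ \leq\ 1-\prod_i\Bigl(1-\frac{d_i}Z\Bigr)
\ \leq\ \frac YZ .
\]
Now apply Proposition~\ref{prop:countdown}. For a positive input, some strategy
ensures $Y=n_0$, and then the left-hand side equals $x$. For a negative input,
every strategy has $\mathbb{E}[Y]\leq n_0-\rho$, so its expected payoff is at
most $(n_0-\rho)/Z=x-\varepsilon$.
\qed
\end{proof}

The process $\hat\calD$ and the numbers $n_0$, $x$, and $\varepsilon$ are
computable in polynomial time. Applying Lemma~\ref{lem:embed} to
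$\calE[\hat\calD]$ gives the lower bound of Theorem~\ref{thm:gap}. The upper
bound is the one from~\cite{BKN}.

For Corollary~\ref{cor:cost}, read the decrements of $\hat\calD$ as costs, take
$\top$ as the target, put $B=n_0$, and add a transition of cost $B+1$ from
$\bot$ to $\top$. Every cycle contains a lottery, so every strategy reaches the
target almost surely. The cost is at most $B$ exactly on the plays that had
payoff $1$, so Proposition~\ref{prop:gap} gives hardness. For membership,
record the cost up to $B+1$ in the state, and solve the resulting reachability
problem of exponential size, as in~\cite{HK}.

\appendix
\begin{center}\LARGE\bfseries Technical Appendix\end{center}

\section{Proofs}

The two lemmas proved here are versions of known results. We include the proofs
because the reductions need these particular normal forms.

\subsection{A Proof of Lemma~\ref{lem:queue}}\label{app:queue}

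Fix a deterministic Turing machine with a one-way infinite tape and a
$\Sigma^0_1$-complete halting problem, and let it idle after halting. Write a
configuration as a word $c_1\cdots c_l\#$, where $l\geq3$, the state is
attached to the scanned cell, and $c_l$ is an unscanned blank $\sqcup$. The
next configuration is $c_1'\cdots c_l'\,{\sqcup}\,\#$, where $c_i'$ is
determined by $c_{i-1},c_i,c_{i+1}$, taking $c_0=c_{l+1}=\#$. Encode the
symbols by binary blocks of equal length.

The state of the queue machine stores the last three complete blocks it has
read, and the part of the current block read so far. While reading the current
block, the machine appends the image of the middle stored block. The image of
$c_i$ is $c_i'$, appended at one bit per step. The image of $\#$ is
${\sqcup}\,\#$, appended at two bits per step.

Initially, the state stores $\#c_1c_2$, and the queue holds the rest of the
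initial configuration. By induction, the queue machine reads the successive
configurations of the Turing machine. Mark the states in which a stored block
contains the halting state. A marked state is visited iff the Turing machine
halts.
\qed

\subsection{A Proof of Lemma~\ref{lem:tape}}\label{app:tape}

We use multilinear extensions and the merging of claims along a curve, both
standard in interactive proofs (see, e.g.,~\cite{GKR}).

The tableau of an exponential-time computation gives a NAND circuit with gates
$0,\ldots,2^m-1$, where $m\geq1$ is polynomial in the input length. The gate
values are $G(0)=0$ and $G(i)=1-G(a(i))\,G(b(i))$ for $i\geq1$. Here
$a(i),b(i)<i$ are computable in polynomial time from $i$ and the input. The
input is positive iff $G(2^m-1)=1$.

Let $k$ be the least number of the form $2\cdot3^j$ with $2^k\geq4m2^m$. The
polynomial $X^k+X^{k/2}+1$ is irreducible over $\mathrm{GF}(2)$~\cite{vL}, which
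gives an explicit field $\Fset$ with $2^k$ elements. Fix
$\xi\in\Fset\setminus\{0,1\}$. Identify gates with points of
$\{0,1\}^m\subseteq\Fset^m$, and define
\[
\chi_i(p)=\prod_{j\,:\,i_j=1}p_j\prod_{j\,:\,i_j=0}(1-p_j),\qquad
G_i(p)=\sum_{i'\leq i}G(i')\,\chi_{i'}(p).
\]
Then $G_i$ has degree at most $m$, we have $G_0=0$, and $G_i(i')=G(i')$ for all
gates $i'\leq i$. So for $i\geq1$,
\begin{equation}\label{eq:gate}
G_i(p)=G_{i-1}(p)+\bigl(1-G_{i-1}(a(i))\,G_{i-1}(b(i))\bigr)\chi_i(p).
\end{equation}

The verifier keeps a pair $(p,v)\in\Fset^m\times\Fset$. At the beginning of
round $i$, this pair stands for the claim $G_i(p)=v$. Initially, $p$ is the
output gate and $v=1$. For $i=2^m-1,\ldots,1$, round $i$ proceeds as follows.
\begin{enumerate}
\item The verifier computes the curve $\kappa\colon\Fset\to\Fset^m$ of degree at
most $2$ with $\kappa(0)=p$, $\kappa(1)=a(i)$, and $\kappa(\xi)=b(i)$.
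\item The prover chooses, bit by bit, a univariate polynomial $h$ of degree at
most $2m$. The verifier rejects unless $v=h(0)+(1-h(1)h(\xi))\chi_i(p)$.
\item The verifier draws $r\in\Fset$ using $k$ coins, and replaces $(p,v)$ by
$(\kappa(r),h(r))$.
\end{enumerate}
After the last round, the verifier accepts iff $v=0$, that is, iff the
remaining claim about $G_0$ is true.

For a positive input, the initial claim is true. By~\eqref{eq:gate}, the choice
$h=G_{i-1}\circ\kappa$ passes each check and keeps the claim true. So the
verifier always accepts.

For a negative input, the initial claim is false. If the current claim is false
and $h$ passes the check, then $h\neq G_{i-1}\circ\kappa$ by~\eqref{eq:gate}.
These two polynomials agree in at most $2m$ points, so the next claim is true
with probability at most $2m/2^k$. Summing over the rounds, the verifier
accepts with probability at most $2^m\cdot2m/2^k\leq1/2$.

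On every play, the verifier uses polynomial space and fewer than $2^m$ rounds of
polynomial time each. Implement it by a Turing machine with a binary work tape,
and absorb the input and the head positions into the control. The result is a
tape game, computable in polynomial time, in which the number of control
states, $K$, and $\log_2T$ are polynomial in the input length.
\qed

\end{document}
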